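# The concentration function problem for semi-regular quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb G$ be a non-compact semi-regular locally compact quantum group. We prove that $\|x\star\mu^n\|\to0$ for every irreducible state $\mu$ and every $x\in C_0(\mathbb G)$. More generally, this holds for every adapted state that is not carried by the fibre over $1$ of a homomorphism onto $\mathbb Z$. Semi-regularity can be dropped if $\mathbb G$ is non-unimodular or non-amenable, or if $\mu$ is irreducible and spread out. For classical groups we obtain a proof of the Jaworski–Rosenblatt–Willis theorem that uses neither Lie approximation nor the structure theory of totally disconnected groups.

## 1. Introduction

The concentration functions of a probability measure $\mu$ on a locally compact group $G$ are the numbers $\sup_{x\in G}\mu^n(xK)$, for $K\subset G$ compact. The *concentration function problem* asks whether they tend to zero when $G$ is non-compact and the support of $\mu$ generates $G$ as a closed semigroup.

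**Previous results.**

- Hofmann and Mukherjea [HM] solved the problem for a large class of groups. Jaworski, Rosenblatt and Willis [JRW] solved it for all groups, using Willis's theory of totally disconnected groups.
- Kalantar [K1] solved it for discrete quantum groups. He remarked that his proof extends to spread-out states when $L^\infty(\mathbb G)$ has a non-zero central abelian projection.
- Kalantar [K2] solved it for duals of locally compact groups. He pointed out that neither the classical proof nor that of [K1] extends to general quantum groups.
- For arbitrary non-compact quantum groups, Kalantar, Neufang and Ruan [KNR] proved that the Cesàro means of the powers of an irreducible state tend to zero weak\*. Fixed points and limits of convolution powers are studied further in [NSSS].

To my knowledge the problem has remained open even for Kac algebras.

**Definitions.** Let $\mathbb G$ be a locally compact quantum group. Write $M=L^\infty(\mathbb G)$, $A=C_0(\mathbb G)$ and $A_u=C_0^u(\mathbb G)$, with reducing map $\mathrm{red}:A_u\to A$. A *state* means a state of $A_u$. Convolution is denoted by $*$, the unitary antipode by $x\mapsto\check x$, and $\check\mu(x)=\mu(\check x)$. A state $\mu$ is:

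- *irreducible* if, whenever $u\in A_u$ is positive and $\mathrm{red}(u)\ne0$, we have $\mu^n(u)>0$ for some $n\ge1$;
- *adapted* if $(\mu+\check\mu)/2$ is irreducible;
- *spread out* if some power of $\mu$ dominates a non-zero element of $M_*^+$;
- *scattering* if $\|(\iota\otimes\mu^n)\Delta_u(u)\|\to0$ for all $u\in A_u$;
- *graded* if there are non-zero projections $p_k\in M$, $k\in\mathbb Z$, such that
$$\sum_kp_k=1,\qquad \Delta(p_k)=\sum_jp_j\otimes p_{k-j},\qquad p_k\star\mu=p_{k-1}.$$

Here $x\star\mu$ is the convolution action of [K1], written $R_\mu x$ below. Our definition of irreducibility covers both the reduced and the universal notions. Scattering implies $\|x\star\mu^n\|\to0$ for all $x\in A$. For a group, "graded" means that a continuous homomorphism onto $\mathbb Z$ sends the support of $\mu$ to $1$.

The quantum group is *semi-regular* if the norm closed linear span of $A\hat A$ contains the compact operators on $L^2(\mathbb G)$. This is equivalent to the usual definition in terms of the multiplicative unitary [BSV, §2]. The class contains all Kac algebras, all discrete quantum groups, $E_q(2)$ and bicrossed products from matched pairs of Lie groups. It is closed under double crossed products [BV]. The first examples outside it are the adelic ones of [BSV].

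**Theorem.** *Let $\mathbb G$ be a non-compact locally compact quantum group, and let $\mu$ be an adapted state that is not graded. Then $\mu$ is scattering in each of the following cases:*

*(a) $\mathbb G$ is semi-regular;*

*(b) $\mathbb G$ is not unimodular;*

*(c) $\mathbb G$ is not amenable;*

*(d) $\|\mu^k-\mu^l\|<2$ for some $k\neq l$.*

**Corollary.** *Every irreducible state on a non-compact semi-regular locally compact quantum group is scattering. Every irreducible spread-out state on any non-compact locally compact quantum group is scattering.*

The main case is (a), which requires no smoothness, symmetry or moment condition on $\mu$. The measure $\delta_1$ on $\mathbb Z$ shows that graded states have to be excluded. One case is not settled here: a unimodular, amenable, non-semi-regular quantum group with a state whose powers are pairwise orthogonal.

**Outline.** If $\mu$ is not scattering, we construct normal states $F_n$ that go to infinity, are asymptotically left invariant, and satisfy $\|F_{n+1}-F_n\|\to0$ (§§3–5). This proves (b)–(d). Semi-regularity gives an expansion property of $F_n$ that is uniform in $n$ (§6). It follows that $F_n$ lives on a projection of slowly growing Haar weight. An entropy estimate then shows that $F_n$ is also almost right invariant at many times (§7). Finally, expansion forbids two almost bi-invariant states $F_n$ from lying at distance $1/2$, which gives a contradiction (§8).

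Some of the ideas have precedents. Backward sequences of measures appear in [K2], and the use of the regular representation in [DL]. Lemma 1 adapts the Harnack comparison of contractions of Suciu and Foiaş. Lemma 9 is modelled on the entropy criterion of Avez, Derriennic and Kaimanovich–Vershik, with a parallel-sum functional related to Kosaki's formula for relative entropy.

## 2. Preliminaries

We use the standard theory of [KV1, KV2, Ku]. Inner products are linear in the first variable. We write $\omega_{a,b}=\langle\,\cdot\,a,b\rangle$, $\omega_a=\omega_{a,a}$ and $\bar\nu(x)=\overline{\nu(x^*)}$.

**Structure maps.** Let $\varphi$ be the left Haar weight, with GNS space $H$, GNS map $\Lambda$ and modular objects $J,\nabla,\sigma_t$. The right Haar weight is $\psi(x)=\varphi(\check x)$. The scaling group $\tau_t=\mathrm{Ad}\,P^{it}$ commutes with $\sigma$ and with the unitary antipode, and
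$$\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta,\qquad \Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta,\qquad \Delta\sigma^\psi_t=(\sigma^\psi_t\otimes\tau_{-t})\Delta. \tag{2.1}$$
We have $\check x=\hat Jx^*\hat J$, $J\hat AJ=\hat A$ and $(\nu*\nu')^\vee=\check\nu'*\check\nu$.

The modular element $\delta$ gives group-like unitaries $\delta^{it}$ fixed by $\tau$. *Unimodular* means $\delta=1$, and then $\psi=\varphi$. The unitary antipode, $\tau$ and $\delta$ all lift to $A_u$, where $\tau$ is point-norm continuous. We write $\nu\tau_t$ for $\nu\circ\tau_t$.

**Convolution.** Convolution on $A_u^*$ is separately weak\* continuous, and jointly weak\* continuous on states. The predual $M_*$ is an ideal in $A_u^*$. For $\nu\in A_u^*$ define normal maps on $M$ by
$$g(L_\nu x)=(\nu*g)(x),\qquad g(R_\nu x)=(g*\nu)(x)\qquad(g\in M_*).$$
They preserve $A$, and every $L_\nu$ commutes with every $R_{\nu'}$. For a state $\nu$ they are unital and completely positive, with $\varphi L_\nu=\varphi$ and $\psi R_\nu=\psi$. In terms of the half-universal multiplicative unitaries,
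$$L_\nu x=(\nu\otimes\iota)(\mathbb W^*(1\otimes x)\mathbb W),\qquad R_\nu x=(\iota\otimes\nu)(\mathbb V(x\otimes1)\mathbb V^*).$$

For $x\in M$ and $g\in M_*$, the element $x_g=(g\otimes\iota)(\mathbb V(x\otimes1)\mathbb V^*)$ is a multiplier of $A_u$ (compare [KNR, §3]). It satisfies
$$\nu(x_g)=g(R_\nu x),\qquad \mathrm{red}(x_g)=L_gx.$$
The condition defining irreducibility extends to positive multipliers $c$, because $c\ge c^{1/2}uc^{1/2}$ for $0\le u\le1$ in $A_u$.

**The regular representation.** The map $\lambda(\nu)=(\nu\otimes\iota)\mathbb W\in\hat M$ is an injective contractive homomorphism, and $\lambda(M_*)$ is dense in $\hat A$. We have
$$\lambda(\nu)^*\Lambda(x)=\Lambda(L_{\bar\nu}x),\qquad \lambda(\check\nu)=J\lambda(\nu)^*J,\qquad \lambda(\nu\tau_t)=\nabla^{-it}\lambda(\nu)\nabla^{it}. \tag{2.2}$$
The first formula gives $\lambda(\bar\nu)^*J\nabla^{1/2}\subset J\nabla^{1/2}\lambda(\nu)^*$. Taking adjoints, we obtain
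$$J\lambda(\bar\nu)J\,\nabla^{-1/2}\subset\nabla^{-1/2}\lambda(\nu). \tag{2.3}$$
By the three lines theorem, $\lambda_z(\nu)=\nabla^{-z}\lambda(\nu)\nabla^z$ is therefore defined for $0\le\operatorname{Re}z\le\frac12$. It is strongly continuous on this strip and holomorphic inside it. Each $\lambda_z$ is an injective contractive homomorphism, and
$$\lambda_{z+it}(\nu)=\lambda_z(\nu\tau_t),\qquad\lambda_{1/2}(\nu)=J\lambda(\bar\nu)J.$$

**Energy.** Let $\nu=\omega_\zeta\circ\pi$ be a state, where $\pi$ is a non-degenerate representation of $A_u$, and put $U=(\pi\otimes\iota)\mathbb W$. Define
$$\mathcal E_\nu(a,b)=\|U(\zeta\otimes a)-\zeta\otimes b\|^2=\|a\|^2+\|b\|^2-2\operatorname{Re}\langle\lambda(\nu)a,b\rangle .$$
If $\nu'\le C\nu$, then $\mathcal E_{\nu'}\le C\mathcal E_\nu$. Also $\|\lambda(\nu)a-b\|^2\le\mathcal E_\nu(a,b)$, and for unit vectors
$$\|\nu*\omega_a-\omega_b\|\le2\,\mathcal E_\nu(a,b)^{1/2}. \tag{2.4}$$
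By (2.2),
$$\mathcal E_\nu(\nabla^{it}a,\nabla^{it}b)=\mathcal E_{\nu\tau_t}(a,b),\qquad \mathcal E_\nu(Ja,Jb)=\mathcal E_{\check\nu}(b,a). \tag{2.5}$$
All of this applies to vectors in an amplification $H\otimes\mathcal K$, with $J$ tensored with a conjugation of $\mathcal K$.

**Three quoted results.**

- **(Q1)** [KS, Corollary 2.7]. If $N\subset M$ is a von Neumann subalgebra with $\Delta(N)\subset M\bar\otimes N$, then the elements $L_gx$, for $g\in M_*$ and $x\in N$, span a weak\* dense subspace of $N$.
- **(Q2)** [BV, Proposition A.5]. If $\Delta(N)\subset N\bar\otimes N$ and $N$ is invariant under $\tau$ and the unitary antipode, then $(N,\Delta)$ is a locally compact quantum group. If $N$ is also commutative, it is therefore $L^\infty(Q)$ for a locally compact group $Q$.
- **(Q3)** Weil's lemma [HR, (9.1)]. A locally compact group with a dense cyclic subgroup is either compact or isomorphic to the discrete group $\mathbb Z$.

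## 3. An almost deterministic orbit

**Standing assumption for §§3–8.** *$\mathbb G$ is non-compact, and $\mu_0$ is an adapted state that is neither graded nor scattering.*

We shall show that (a)–(d) all fail for $\mathbb G$ and $\mu_0$. First we smooth $\mu_0$ along the scaling group. Put
$$\mu=\int_{\mathbb R}\mu_0\tau_t\;3\pi e^{-6\pi|t|}\,dt,\qquad S=\lambda_{1/4}(\mu).$$
Then
$$\mu\tau_t\le e^{6\pi|t|}\mu,\qquad \check\mu\tau_t\le e^{6\pi|t|}\check\mu. \tag{3.1}$$

**Lemma 1.** *The state $\mu$ is adapted and not graded, and $|\mu(\delta^{it})|=1$ for small $|t|$. The powers $S^n$ do not tend to zero strongly.*

*Proof.* A convolution word in $\mu,\check\mu$ is an average, with positive density, of states $\nu_1\tau_{t_1}*\dots*\nu_n\tau_{t_n}$, where $\nu_j\in\{\mu_0,\check\mu_0\}$. These depend weak\* continuously on $(t_j)$. Hence $\mu$ is adapted.

Suppose $(p_k)$ grades $\mu$, and let $g$ be a normal state supported under $p_{k-1}$. The continuous non-negative function $t\mapsto\mu_0\tau_t((1-p_k)_g)$ has average zero, so it vanishes at $0$. Thus $R_{\mu_0}p_k\ge p_{k-1}$. Summing over $k$ gives equality, contrary to the assumption on $\mu_0$.

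Since $\mu_0$ is not scattering, there are $u\ge0$ in $A_u$ and states $\kappa_n$ with $\inf_n(\kappa_n*\mu_0^n)(u)>0$. Let $\nu_k$ be the weak\* limit of $\kappa_n*\mu_0^{n-k}$ along a fixed free ultrafilter. Then $\|\nu_k\|\le1$ and
$$\nu_k*\mu_0^k=\nu_0\neq0 .$$
Hence $|\nu_0(\delta^{it})|\le|\mu_0(\delta^{it})|^k$ for all $k$. The left side is non-zero for small $|t|$, so $|\mu(\delta^{it})|=|\mu_0(\delta^{it})|=1$ for such $t$.

Put $S_0=\lambda_{1/4}(\mu_0)$. Then $\lambda_{1/4}(\nu_k)S_0^k=\lambda_{1/4}(\nu_0)\ne0$, so $S_0^k\not\to0$ strongly. It remains to transfer this to $S$.

Put $D=S-S_0$ and
$$B_0(a,b)=\|a\|^2+\|b\|^2-2\operatorname{Re}\langle S_0a,b\rangle,$$
and define $B$ in the same way from $S$. The function
$$\phi(z)=\|a\|^2+\|b\|^2-2\langle\lambda_z(\mu_0)a,b\rangle$$
has non-negative real part on the strip. The map $z\mapsto e^{2\pi i(z-1/4)}$ takes the strip to the right half-plane, and the Borel–Carathéodory inequality gives
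$$|\phi(\tfrac14+it)-\phi(\tfrac14)|\le(e^{2\pi|t|}-1)B_0(a,b).$$
Integrating against $3\pi e^{-6\pi|t|}dt$ yields
$$|\langle Da,b\rangle|\le\tfrac14B_0(a,b),\qquad\text{and hence}\qquad B_0\le2B.$$

Apply this to $(a,b)=(v,S_0v)+\theta(S^*w,w)$, where $|\theta|=1$. The coefficient of $\bar\theta$ in $\langle Da,b\rangle$ is $\langle Dv,w\rangle$. Averaging over $\theta$ therefore gives
$$|\langle Dv,w\rangle|\le\tfrac14(\|v\|^2-\|S_0v\|^2)+\tfrac12(\|w\|^2-\|S^*w\|^2).$$
Since $S^m-S_0^m=\sum_{j<m}S^{m-1-j}DS_0^j$, these bounds telescope to
$$|\langle(S^m-S_0^m)v,w\rangle|\le\tfrac14(\|v\|^2-\|S_0^mv\|^2)+\tfrac12\|w\|^2 .$$
Taking $w=(S^m-S_0^m)v$, we get
$$\|(S^m-S_0^m)v\|^2\le\tfrac12(\|v\|^2-\|S_0^mv\|^2).$$
Choose $v_0$ with $\|S_0^nv_0\|\downarrow1$, and take $v=S_0^nv_0$ with $n$ large. Then $\|S^mv\|\ge\frac12$ for all $m$. ∎

By density, there is a vector $\xi$ with compact $\nabla$-spectrum in $(0,\infty)$ such that $\lim\|S^n\xi\|>0$. Fix one, and put
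$$\xi_n=S^n\xi/\|S^n\xi\|,\qquad\omega_n=\omega_{\xi_n}\in M_*.$$

**Lemma 2.** *There is a constant $C$ such that $\|\nabla^{it}\xi_n-\xi_n\|\le C|t|$ for all $n$ and $t$. If $\chi=1$ or $\chi\in C_c^\infty(0,\infty)$, then*
$$\mathcal E_{\mu^m}\big(\chi(\nabla)\xi_n,\chi(\nabla)\xi_{n+m}\big)\to0,\qquad \mathcal E_{\mu^m}\big(J\chi(\nabla)\xi_n,J\chi(\nabla)\xi_{n+m}\big)\to0$$
*as $n\to\infty$, uniformly in $m\ge0$.*

*Proof.* We have $\nabla^{-it}S^n\xi=\lambda_{1/4+it}(\mu^n)\nabla^{-it}\xi$. Cauchy's estimates give the first assertion.

The function
$$h(z)=2-2\operatorname{Re}\langle\lambda_z(\mu^m)\xi_n,\xi_{n+m}\rangle$$
is bounded, non-negative and harmonic on the strip. Its boundary values are
$$h(it)=\mathcal E_{\mu^m}(\nabla^{it}\xi_n,\nabla^{it}\xi_{n+m}),\qquad h(\tfrac12+it)=\mathcal E_{\mu^m}(J\nabla^{it}\xi_n,J\nabla^{it}\xi_{n+m}).$$
They are Lipschitz in $t$, uniformly in $n$ and $m$. By Poisson's formula,
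$$\int_{\mathbb R}\frac{h(it)+h(\frac12+it)}{\cosh2\pi t}\,dt=h(\tfrac14)=2-2\frac{\|S^{n+m}\xi\|}{\|S^n\xi\|}.$$
The right side tends to zero uniformly in $m$. So, for each $t$, both boundary values tend to zero uniformly in $m$.

Taking $t=0$ settles $\chi=1$. Otherwise write $\chi(\nabla)=\int k(t)\nabla^{it}dt$ with $k\in L^1(\mathbb R)$. Since $\mathcal E_{\mu^m}^{1/2}$ is a seminorm on pairs of vectors, dominated convergence finishes the proof. ∎

In particular, by (2.4),
$$\varepsilon_n:=\sup_{m\ge0}\|\mu^m*\omega_n-\omega_{n+m}\|\to0. \tag{3.2}$$

## 4. A monothetic quotient

For $\nu\in\{\mu,\check\mu\}$, let $D_\nu$ be the closed linear span of the functionals $\nu(u\,\cdot)$ and $\nu(\cdot\,u)$, with $u\in A_u+\mathbb C1$.

**Lemma 3.** *Let $\nu\in\{\mu,\check\mu\}$, and let $a_n,b_n\in H\otimes\mathcal K$ be unit vectors with $\mathcal E_\nu(a_n,b_n)\to0$. Then $\mathcal E_{\check\nu}(b_n,a_n)\to0$, and*
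$$\|\gamma*\omega_{a_n}-\gamma(1)\omega_{b_n}\|\to0\qquad(\gamma\in D_\nu).$$

*Proof.* Write $\nu=\omega_\zeta\circ\pi$. Let $\gamma=\nu(u\,\cdot)=\omega_{\zeta,\zeta'}\circ\pi$, where $\zeta'=\pi(u^*)\zeta$. Put
$$G_n(z)=\lambda_z(\gamma)a_n-\gamma(1)b_n.$$
By (2.5) and (3.1), for each $t$,
$$\|G_n(it)\|^2\le\|u\|^2\,\mathcal E_{\nu\tau_t}(a_n,b_n)\to0 .$$
Cauchy's theorem then gives, for every $r>0$,
$$\int e^{-rt^2}G_n(\tfrac12+it)\,dt=\int e^{r(it-1/2)^2}G_n(it)\,dt\to0 .$$
By (3.1), $t\mapsto\nu\tau_t$ is norm continuous, and hence so is $t\mapsto\gamma\tau_t$. The functions $t\mapsto G_n(\frac12+it)$ are therefore equicontinuous. Taking $r$ large shows that $G_n(\frac12)\to0$, that is,
$$\lambda(\bar\gamma)Ja_n-\bar\gamma(1)Jb_n\to0. \tag{4.1}$$

For $\gamma=\nu$ this gives $\mathcal E_\nu(Ja_n,Jb_n)\to0$, which is the first assertion by (2.5). We may now apply (4.1) to the pairs $(Ja_n,Jb_n)$. This gives $\lambda(\bar\gamma)a_n-\bar\gamma(1)b_n\to0$. Uniformly for $y$ in the unit ball of $M$,
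$$\begin{aligned}(\gamma*\omega_{a_n})(y)&=\langle(1\otimes y)U(\zeta\otimes a_n),U(\zeta'\otimes a_n)\rangle\\&=\langle yb_n,\lambda(\bar\gamma)a_n\rangle+o(1)=\gamma(1)\omega_{b_n}(y)+o(1).\end{aligned}$$
Taking adjoints, linear combinations and limits covers all of $D_\nu$. ∎

Let $\mathfrak N$ be the set of bounded sequences $(x_k)_{k\in\mathbb Z}$ in $M$ such that
$$R_\gamma x_k=\gamma(1)x_{k+1}\quad(\gamma\in D_\mu),\qquad R_\gamma x_k=\gamma(1)x_{k-1}\quad(\gamma\in D_{\check\mu}). \tag{4.2}$$
Let $(\pi,\zeta)$ be the GNS representation of $\mu$, and put $V=(\iota\otimes\pi)\mathbb V$. The first condition in (4.2) says that
$$V(x_k\otimes1)V^*(v\otimes\zeta)=x_{k+1}v\otimes\zeta\qquad(v\in H), \tag{4.3}$$
and that the same holds for the adjoints. Equivalently, $x_k$ lies in the multiplicative domain of $R_\mu$ and $R_\mu x_k=x_{k+1}$. The second condition has the analogous meaning.

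Thus $\mathfrak N$ is a von Neumann algebra, and so is
$$N=\{x_0:(x_k)\in\mathfrak N\}.$$
It is the largest \*-subalgebra of $M$ on which $R_\mu$ and $R_{\check\mu}$ restrict to mutually inverse automorphisms. Put $\alpha=R_\mu|_N$.

**Lemma 4.** *Suppose that unit vectors $a_{n,k}\in H\otimes\mathcal K$, defined for each $k\in\mathbb Z$ when $n$ is large, satisfy $\lim_n\mathcal E_\mu(a_{n,k},a_{n,k+1})=0$ for every $k$. For every bounded sequence $(y_n)$ in $M$, all weak\* cluster points of $R_{\omega_{a_{n,0}}}y_n$ lie in $N$. Consequently,*
$$\limsup_n\|g*\omega_{a_{n,0}}\|\le\|g|_N\|\qquad(g\in M_*).$$

*Proof.* Along any free ultrafilter, the weak\* limits $x_k=\lim_nR_{\omega_{a_{n,k}}}y_n$ satisfy (4.2), by Lemma 3. For the inequality, choose contractions $y_n$ that norm the functionals $g*\omega_{a_{n,0}}$. ∎

**Proposition 5.** *There is a compact group $Q$ with $(N,\Delta)=L^\infty(Q)$, and $\alpha$ is translation by a topological generator of $Q$. Moreover $\check N=N$ and $L_\mu|_N=\alpha$.*

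*Proof.* The maps $L_g$ commute with the maps $R_\gamma$, so they preserve $N$. Hence $\Delta(N)\subset M\bar\otimes N$.

By (3.1) and the Radon–Nikodym theorem in the GNS representation, $D_{\nu\tau_t}\subset D_\nu$ for $\nu=\mu,\check\mu$. Since $R_\gamma\tau_t=\tau_tR_{\gamma\tau_t}$, the algebra $N$ is $\tau$-invariant.

Let $\mathcal C$ be the C\*-algebra generated by the multipliers $x_g$, for $x\in N$ and $g\in M_*$. This generating set is self-adjoint. Let $w$ be a convolution word in $\mu,\check\mu$, and let $d$ be the number of letters $\mu$ minus the number of letters $\check\mu$. Then $R_w|_N=\alpha^d$ is multiplicative. As in (4.3), the GNS representation of $w$ satisfies
$$\pi_w(x_g)\zeta_w=g(\alpha^dx)\zeta_w .$$
So each word $w$ is a character of $\mathcal C$. Applying adaptedness to $c^*c$, we obtain:

$(*)$ *If $c\in\mathcal C$ and $w(c)=0$ for all words $w$, then $\mathrm{red}(c)=0$.*

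We use this four times.

1. Apply $(*)$ to commutators. The elements $L_gx$, for $x\in N$, commute with each other. By (Q1), $N$ is commutative.
2. If $g|_N=0$ and $x\in N$, then $(*)$ gives $L_gx=0$. Hence $\Delta(N)\subset N\bar\otimes M$, and so $\Delta(N)\subset N\bar\otimes N$.
3. Apply $(*)$ to $(\alpha x)_g-x_{g*\mu}$. This gives $R_\mu L_gx=L_\mu L_gx$. By (Q1), $L_\mu=\alpha$ on $N$. Likewise $L_{\check\mu}=\alpha^{-1}$ on $N$. Applying the unitary antipode, we see that $R_\mu$ and $R_{\check\mu}$ are mutually inverse automorphisms of $\check N$. By maximality $\check N\subset N$, so $\check N=N$.
4. If $\alpha x=x$, apply $(*)$ to $x_g-g(x)1$. This gives $\Delta(x)=x\otimes1$, so $x$ is a scalar.

By (Q2), $N=L^\infty(Q)$ for a locally compact group $Q$. The automorphism $\alpha$ commutes with left translations, so it is right translation by some $z\in Q$. By item 4, $z$ generates a dense subgroup. If $Q\cong\mathbb Z$, the minimal projections of $N$ grade $\mu$, contrary to Lemma 1. By (Q3), $Q$ is compact. ∎

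## 5. A slowly moving path, and cases (b)–(d)

By Lemma 2, Lemma 4 applies to $a_{n,k}=\xi_{n+k}$.

**Condition (b) fails.** Fix $l$ with $\varepsilon_l<\frac14$. For small $|t|$ we have $|\omega_l(\delta^{it})|>\frac12$ and $|\mu(\delta^{it})|=1$. By (3.2), $|\omega_n(\delta^{it})|\ge\frac14$ for all $n\ge l$. Since $R_{\omega_n}\delta^{it}=\omega_n(\delta^{it})\delta^{it}$, Lemma 4 gives $\delta^{it}\in N$.

Thus $(\delta^{it})$ is a continuous one-parameter group of characters of the compact group $Q$, and it must be trivial. So $\mathbb G$ is unimodular. From now on $\psi=\varphi$.

Choose a normal state $f_0$ of $M$ that extends the Haar state of $Q$, and a normal state $f_1$ with $f_1\le C_0\varphi$ for some constant $C_0$. Put $f=f_1*f_0$. Then $f\le C_0\varphi$, and $f|_N$ is the Haar state. Define
$$F_n=f*\omega_n .$$

**Lemma 6.**

*(i) $\|g*F_n-F_n\|\to0$ for every normal state $g$.*

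*(ii) $\|F_{n+1}-F_n\|\to0$.*

*(iii) $F_n(x)\to0$ for every $x\in A$.*

*Proof.* The functionals $g*f-f$ and $f*\mu-f$ vanish on $N$. So (i) and (ii) follow from Lemma 4 and (3.2).

If $F\in A^*$ is a weak\* cluster point of $(F_n)$, then (i) gives $R_Fx=F(x)1$ for $x\in A$. Since $R_Fx\in A$ and $1\notin A$, we have $F=0$. ∎

**Condition (c) fails.** By Lemma 6(i), every weak\* cluster point of $(F_n)$ in $M^*$ is an invariant mean.

**Condition (d) fails.** By (2.5), $\mathcal E_\mu(\xi_n,\xi_{n+1})$ is an average of the function
$$t\mapsto\mathcal E_{\mu_0}(\nabla^{it}\xi_n,\nabla^{it}\xi_{n+1}).$$
These functions are non-negative and uniformly Lipschitz, so $\mathcal E_{\mu_0}(\xi_n,\xi_{n+1})\to0$. Hence $\lambda(\mu_0^k)\xi_n-\xi_{n+k}\to0$, and so $\mathcal E_{\mu_0^k}(\xi_n,\xi_{n+k})\to0$, for each $k$.

Suppose $\|\mu_0^k-\mu_0^l\|<2$ with $d=l-k>0$. Represent these two states by vectors $\zeta,\zeta'$ in the natural cone of $A_u^{**}$. By the Powers–Størmer inequality, $\langle\zeta,\zeta'\rangle\ne0$. Now
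$$\langle\zeta,\zeta'\rangle=\langle U(\zeta\otimes\xi_n),U(\zeta'\otimes\xi_n)\rangle=\langle\zeta,\zeta'\rangle\langle\xi_{n+k},\xi_{n+l}\rangle+o(1).$$
Thus $\|\xi_{n+d}-\xi_n\|\to0$, and so $S^n(1-S^d)\xi\to0$. For each $s\ge1$ it follows that
$$S^{dn}\Big(\xi-\frac1s\sum_{j<s}S^{dj}\xi\Big)\to0 .$$
By the mean ergodic theorem, $S^{dn}\xi$ converges in norm. Hence $F_{dn}$ converges in norm, contradicting Lemma 6(iii).

It remains to show that (a) fails. **For §§6–8, suppose that $\mathbb G$ is semi-regular.**

## 6. Uniform expansion

Call a map on $M$ *admissible* if it is a positive linear combination of compositions of the following maps:

- the identity;
- $L_g$ and $R_g$, for normal states $g$;
- $\int k(t)\sigma_t\,dt$, for probability densities $k$.

If $\Phi$ is admissible, then $\Phi(1)=c_\Phi1$ for a scalar $c_\Phi$. By unimodularity, $\varphi\circ\Phi\le c_\Phi\varphi$.

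**Proposition 7.** *For every $\varepsilon>0$ there is an admissible map $\Phi$ with the following property. For all sufficiently large $n$, and every projection $q\in M$ with $F_n(q)\ge\frac15$, there is a projection $q^+\in M$ with*
$$q^+\le\Phi(q),\qquad F_n(q^+)\ge1-\varepsilon .$$

*Proof.* Write $f=\omega_\eta$ and $\Omega_n=\eta\otimes\xi_n$, so that $F_n=\omega_{\Omega_n}\circ\Delta$. For a vector $v$, let $E(v)=\langle\,\cdot\,,v\rangle v$.

*Step 1: controlled sequences.* Call a sequence $(K_n)$ in $B(H\otimes H)$ *controlled* if there is one admissible map $\Phi$ such that
$$K_n^*\Delta(y)K_n\le\Delta(\Phi y)\qquad\text{for all }n\text{ and all }y\in M_+ .$$
Controlled sequences form an algebra. It contains all bounded sequences in $M'\bar\otimes M'$.

It also contains the constant sequences $\lambda(g)\otimes1$ for $g\in M_*$. Indeed, if $g=\omega_{a,b}$, the formula $\Delta(x)=W^*(1\otimes x)W$ gives
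$$(\lambda(g)\otimes1)^*\Delta(y)(\lambda(g)\otimes1)\le\|b\|^2(L_{\omega_a}\otimes\iota)\Delta(y)=\|b\|^2\Delta(L_{\omega_a}y).$$
Conjugating by $\hat J\otimes\hat J$ and the flip shows that $1\otimes\hat J\lambda(g)\hat J$ is controlled as well.

Finally, $Z=\chi(P\otimes\nabla)$ is controlled for $\chi\in C_c^\infty(0,\infty)$. Write $Z=\int k(t)(P\otimes\nabla)^{-it}dt$ with $k\in L^1(\mathbb R)$. By Cauchy–Schwarz and (2.1),
$$Z^*\Delta(y)Z\le\|k\|_1\,\Delta\Big(\int|k(t)|\,\sigma_t(y)\,dt\Big).$$

*Step 2: transporting a rank-one operator.* Let $(\pi,\zeta)$ be the GNS representation of $\mu^m$, and let $(\zeta_j)$ be an orthonormal basis with $\zeta_0=\zeta$. Put
$$\gamma_j=\omega_{\zeta_j,\zeta}\circ\pi,\qquad T_j=\lambda(\gamma_j),\qquad\Psi_m(X)=\sum_jT_jXT_j^*.$$
Then $\Psi_m$ is a unital completely positive $\hat M'$-bimodule map on $B(H)$.

It preserves $M'$. To see this, note that $\check\gamma_j$ is the coefficient $\omega_{\bar\zeta,\bar\zeta_j}$ of the conjugate representation $u\mapsto\overline{\pi(\check u)^*}$, in which $\bar\zeta$ represents $\check\mu^m$. So, by (2.2), for $x\in M$,
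$$L_{\check\mu^m}x=\sum_j\lambda(\check\gamma_j)^*x\lambda(\check\gamma_j)=J\Psi_m(JxJ)J.$$

Now use semi-regularity, conjugated first by $J$ and then by $\hat J$. Every compact operator lies in the closed span of $M'\hat A$, and also in the closed span of $M'\hat J\hat A\hat J$. For $x'\in M'$ we have
$$\Psi_m(x'\hat J\lambda(g)\hat J)=\Psi_m(x')\,\hat J\lambda(g)\hat J .$$
Since the maps $\Psi_m$ are contractions, Step 1 shows that for fixed $v,v'\in H$ and fixed $l$, the sequence
$$Z\big(E(v)\otimes\Psi_{n-l}(E(v'))\big)Z\qquad(n\ge l) \tag{6.1}$$
is a uniform norm limit of controlled sequences.

*Step 3: approximating $E(\Omega_n)$.* Fix $\theta>0$. By the first assertion of Lemma 2, there is $\chi_0\in C_c^\infty(0,\infty)$, with $0\le\chi_0\le1$, such that
$$\eta'=\chi_0(P)\eta\qquad\text{and}\qquad\xi_n'=\chi_0(\nabla)\xi_n$$
are within $\theta$ of $\eta$ and $\xi_n$, for all $n$. Let $\chi_0$ be supported in $[r^{-1},r]$, where $r>1$. Choose $0\le\chi\le1$ equal to $1$ on $[r^{-2},r^2]$ and supported in $[r^{-3},r^3]$. Then $Z$ fixes $\eta'\otimes\xi_n'$, and
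$$\|Z(\eta'\otimes v)\|\le r^2\|\nabla^{-1/2}v\|\qquad(v\in\operatorname{dom}\nabla^{-1/2}). \tag{6.2}$$

Take $v=\eta'$ and $v'=\xi_l'$ in (6.1), and put $m=n-l$. The resulting operator is
$$\sum_jE\big(Z(\eta'\otimes T_j\xi_l')\big).$$
Below, $o(1)$ refers to $l\to\infty$, uniformly in $n\ge l$.

By Lemma 2, $T_0\xi_l'=\lambda(\mu^m)\xi_l'=\xi_n'+o(1)$. So the term $j=0$ is within $4\theta+o(1)$ of $E(\Omega_n)$. By (6.2), (2.3) and Lemma 2, the other terms have total trace at most
$$r^4\sum_{j\ne0}\|\lambda(\bar\gamma_j)J\nabla^{-1/2}\xi_l'\|^2\le r^4\,\mathcal E_{\mu^m}(J\nabla^{-1/2}\xi_l',J\nabla^{-1/2}\xi_n')=o(1).$$
The inequality holds because the vectors $\lambda(\bar\gamma_j)a$, $j\neq0$, are the components of $U(\zeta\otimes a)$ orthogonal to $\zeta\otimes H$.

We conclude that $E(\Omega_n)$ can be approximated to any prescribed accuracy, for all large $n$, by a controlled sequence.

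*Step 4: conclusion.* Put $s=\varepsilon/10$. Choose a controlled sequence with $2\|K_n-E(\Omega_n)\|^2\le s$ for large $n$. There is then an admissible map $\Phi_0$ such that, for every projection $q$,
$$F_n(q)E(\Omega_n)=E(\Omega_n)\Delta(q)E(\Omega_n)\le2K_n^*\Delta(q)K_n+s\le\Delta(\Phi_0q)+s.$$
Let $e=1_{[0,s)}(\Phi_0q)$. Evaluating at the vector $\Delta(e)\Omega_n$ gives
$$F_n(q)F_n(e)^2\le2sF_n(e).$$
If $F_n(q)\ge\frac15$, then $F_n(e)\le\varepsilon$. Take $q^+=1-e$ and $\Phi=\Phi_0/s$. ∎

## 7. Volume and entropy

Put $n_0=0$, and let $n_{j+1}$ be the least $n>n_j$ with $\|F_n-F_{n_j}\|\ge\frac12$. It exists by Lemma 6(iii). By Lemma 6(ii),
$$n_{j+1}-n_j\to\infty,\qquad\|F_{n_{j+1}}-F_{n_j}\|\to\tfrac12 . \tag{7.1}$$

**Lemma 8.** *For $0<\varepsilon<\frac14$ there is a constant $C_1$ such that, for all large $j$, some projection $q_j$ satisfies*
$$F_{n_j}(q_j)\ge1-\varepsilon,\qquad\varphi(q_j)\le C_1^{\,j}.$$

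*Proof.* Fix a large $j_0$. Since $\varphi$ is semifinite, there is a projection $q$ with $\varphi(q)<\infty$ and $F_{n_{j_0}}(q)\ge\frac15$. Let $q_{j_0}=q^+$, as in Proposition 7.

Given $q_j$, (7.1) shows that $F_{n_{j+1}}(q_j)\ge\frac15$. Apply Proposition 7 at time $n_{j+1}$ to obtain $q_{j+1}$. Then $\varphi(q_{j+1})\le c_\Phi\varphi(q_j)$. ∎

Put
$$\rho_m=(f*\mu^m)^\vee=\check\mu^m*\check f.$$
Then $\rho_m\le C_0\varphi$ and $\rho_{m+1}=\rho_m\circ L_{\check\mu}$.

**Lemma 9.** *There are unit vectors $\Theta_m\in H\otimes L^2(0,\infty)$ with $\omega_{\Theta_m}=\rho_m$ such that the numbers $d_m=\mathcal E_{\check\mu}(\Theta_m,\Theta_{m+1})$ satisfy, for each $\varepsilon>0$,*
$$\#\{m<n_j:d_m>\varepsilon\}=O(j).$$

*Proof.* Write $\rho_m=\omega_{v_m}$ with $v_m\in H$. The formula $c_m\Lambda(y)=yv_m$ defines $c_m\in M'$. We have $\|c_m\|^2\le C_0$, and $v_m$ lies in the closure of the range of $c_m$. For $t>0$ put
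$$I_m(t)=\min_{w\in H}\big(\|v_m-c_mw\|^2+t\|w\|^2\big).$$
The minimizer and the minimum are
$$w_m(t)=c_m^*(c_mc_m^*+t)^{-1}v_m,\qquad I_m(t)=t\langle(c_mc_m^*+t)^{-1}v_m,v_m\rangle\le1 .$$
At any $w$, the minimized expression is at least $I_m(t)+t\|w-w_m(t)\|^2$.

For $x\in M$ we have
$$\omega_{w_m(t)}(x)=\langle x\,c_mc_m^*(c_mc_m^*+t)^{-2}v_m,v_m\rangle.$$
The spectral theorem therefore gives
$$\int_0^\infty\omega_{w_m(t)}\,dt=\rho_m,\qquad\int_0^{s}\|w_m(t)\|^2dt=I_m(s). \tag{7.2}$$
Let $\Theta_m$ be the function $t\mapsto w_m(t)$. By (7.2) it is a unit vector representing $\rho_m$.

Put $T=\lambda(\check\mu)$. For $y$ in the domain of $\Lambda$, the Kadison–Schwarz inequality gives
$$\rho_{m+1}(|1-y|^2)\ge\rho_m(|1-L_{\check\mu}y|^2).$$
By (2.2) and density, this says that
$$\|v_{m+1}-c_{m+1}w\|\ge\|v_m-c_mT^*w\|\qquad(w\in H).$$
Taking $w=w_{m+1}(t)$, we obtain
$$\begin{aligned}I_{m+1}(t)-I_m(t)&\ge t\big(\|T^*w-w_m(t)\|^2+\|w\|^2-\|T^*w\|^2\big)\\&=t\,\mathcal E_{\check\mu}\big(w_m(t),w_{m+1}(t)\big).\end{aligned} \tag{7.3}$$
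In particular, $I_m(t)$ increases with $m$.

We have $d_m=\int_0^\infty\mathcal E_{\check\mu}(w_m(t),w_{m+1}(t))\,dt$. Use (7.2) below a level $s>0$, and (7.3) above it. This gives
$$d_m\le4I_{m+1}(s)+\int_s^\infty\big(I_{m+1}(t)-I_m(t)\big)\frac{dt}t . \tag{7.4}$$
These integrals are non-negative, and their sum over all $m$ is at most
$$\int_s^\infty(1-I_0(t))\frac{dt}t\le\int_s^\infty\frac{C_0\,dt}{t(C_0+t)}=\log(1+C_0/s). \tag{7.5}$$

Fix $0<\varepsilon<\frac14$, and fix $l$ with $\varepsilon_l\le\varepsilon$. Take $q_j$ from Lemma 8 and put $y=(R_{\omega_l}q_j)^\vee$. Then $0\le y\le1$ and
$$\varphi(y^2)\le\varphi(y)=\varphi(q_j)\le C_1^{\,j}.$$
By (3.2),
$$\rho_{n_j-l}(y)=(f*\mu^{n_j-l}*\omega_l)(q_j)\ge1-2\varepsilon .$$
Take $s=\varepsilon C_1^{-j}$ and test the minimum with $w=\Lambda(y)$. This gives $I_{n_j-l}(s)\le3\varepsilon$.

By (7.4) and (7.5), the number of $m<n_j-l$ with $d_m>13\varepsilon$ is at most
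$$\varepsilon^{-1}\log(1+C_0C_1^{\,j}/\varepsilon)=O(j).$$
Since $l$ is fixed and $\varepsilon$ is arbitrary, the lemma follows. ∎

Call a sequence of times $m_K\to\infty$ *good* if $d_{m_K+k}\to0$ as $K\to\infty$, for every $k\in\mathbb Z$.

**Lemma 10.** *There are good sequences $(m_K)$ and $(m_K')$ with $\|F_{m_K}-F_{m_K'}\|\to\frac12$.*

*Proof.* Fix $K$, and call $m$ bad if $d_m>1/K$. By Lemma 9 there is an integer $b$ such that infinitely many intervals $[n_j,n_{j+1})$ contain at most $b$ bad times.

The lengths of these intervals tend to infinity. So, within distance $(b+1)(2K+1)$ of each end of a late such interval, there is a block of $2K+1$ consecutive times none of which is bad. Let $m_K$ and $m_K'$ be the centres of the two blocks.

Taking $j$ large enough, Lemma 6(ii) and (7.1) ensure that $m_K,m_K'\ge K$ and that $\|F_{m_K}-F_{m_K'}\|$ is within $1/K$ of $\frac12$. ∎

**Lemma 11.** *If $(m_K)$ is good and $\Phi$ is admissible, then $\|F_{m_K}\circ\Phi-c_\Phi F_{m_K}\|\to0$.*

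*Proof.* It suffices to treat the generating maps. Lemma 6(i) covers $L_g$.

By Lemma 3 with $\nu=\check\mu$, the vectors $a_{K,k}=\Theta_{m_K-k}$ satisfy the hypothesis of Lemma 4. Apply that lemma, then the unitary antipode, and use $\check N=N$. This gives
$$\limsup_K\|f*\mu^{m_K}*g\|\le\|g|_N\|\qquad(g\in M_*). \tag{7.6}$$

Put $g_{l,s}=\frac1s\sum_{k<s}\mu^k*\omega_l$. By (3.2) and Lemma 6(ii),
$$\limsup_K\|f*\mu^{m_K}*g_{l,s}-F_{m_K}\|\le\varepsilon_l .$$
By Proposition 5 and the mean ergodic theorem in $L^1(Q)$, we have $\|(g_{l,s}-f)|_N\|\to0$ as $s\to\infty$. Apply (7.6) to $g_{l,s}-f$, and let $s\to\infty$ and then $l\to\infty$. We obtain
$$\|F_{m_K}-f*\mu^{m_K}*f\|\to0.$$
For a normal state $g$, the functional $f*g-f$ vanishes on $N$. A second use of (7.6) gives $\|F_{m_K}*g-F_{m_K}\|\to0$. This covers $R_g$.

Finally, put $\beta_t=\sigma_t\tau_{-t}$ and $\beta_t'=\sigma_t\tau_t$. By (2.1) and $\sigma^\psi=\sigma$,
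$$(F*g)\circ\beta_t=F*(g\circ\beta_t),\qquad(g*F)\circ\beta_t'=(g\circ\beta_t')*F$$
for all $F,g\in M_*$. So $F_{m_K}$ is asymptotically invariant under $\beta_t$ and $\beta_t'$, and hence under $\beta_t\beta'_t=\sigma_{2t}$. Dominated convergence covers the averages of $\sigma$. ∎

## 8. End of the proof

Take the sequences from Lemma 10, and write $F=F_{m_K}$ and $F'=F_{m_K'}$. All limits below are as $K\to\infty$.

Let $F-F'=a-b$ be the Jordan decomposition, and let $q$ be the support of $a$. Then
$$\|a\|=\|b\|\to\tfrac14,\qquad F(q)\ge\|a\| .$$
For any fixed admissible map $\Psi$, Lemma 11 gives
$$(a-b)(\Psi q)=c_\Psi\|a\|+o(1).$$
Since $a(\Psi q)\le c_\Psi\|a\|$, it follows that
$$b(\Psi q)\to0. \tag{8.1}$$

Let $\Phi$ be given by Proposition 7 for $\varepsilon=1/100$. For large $K$ we have $F(q)\ge\frac15$, so there is a projection $q^+\le\Phi(q)$ with $F(q^+)\ge0.99$. Then also $F'(q^+)\ge\frac15$.

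The projection constructed in Step 4 of Proposition 7 does not depend on $n$. Applying that construction to $q^+$, we therefore get a single projection $q^{++}$ with
$$q^{++}\le\Phi(q^+)\le\Phi^2(q),\qquad F(q^{++})\ge0.99,\qquad F'(q^{++})\ge0.99 .$$
Put $e=1-q^{++}$. By (8.1), $b(e)\to\frac14$.

On the other hand, $a$ is supported under $q$ and $b$ under $1-q$. By Cauchy–Schwarz,
$$b(e)=(F'-F)\big(e(1-q)\big)\le F'(e)^{1/2}+F(e)^{1/2}\le\tfrac15 .$$
This is a contradiction. So (a) fails under the standing assumption, and the Theorem is proved. ∎

**Proof of the Corollary.** An irreducible state $\mu$ is adapted. Suppose it is graded by $(p_k)$, and let $g$ be a normal state supported under $p_0$. The positive multiplier $(p_0)_g$ has reduced image $p_0\ne0$. But $\mu^n((p_0)_g)=g(p_{-n})=0$ for all $n\ge1$, contradicting irreducibility. So $\mu$ is not graded, and the first assertion follows from (a).

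Now suppose that $0\ne g\le\mu^k$ with $g\in M_*^+$, and let $p$ be the support of $g$. Then $L_gp\ne0$, because $\varphi(L_gp)=g(1)\varphi(p)>0$. By irreducibility,
$$(g*\mu^n)(p)=\mu^n(p_g)>0$$
for some $n\ge1$. Hence $\|g-g*\mu^n\|<2g(1)$, and so $\|\mu^k-\mu^{k+n}\|<2$. The second assertion follows from (d). ∎
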